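\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Schur asymptotics of Veronese syzygies\\ from a Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section*{Introduction}

Fulger and Zhou \cite{FZ} determined how fast the Schur decomposition of the linear syzygies of the $d$-th Veronese embedding grows with $d$. We give a short, elementary proof of their theorem. It rests on the nonvanishing of one Vandermonde determinant, and it bounds each multiplicity separately.

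To state the result, write $S^d$ for $\Sym^d$, and let $\BK_{p,1}(d)$ be the middle cohomology of the Koszul complex of functors of complex vector spaces
\begin{equation}\label{koszul}
\bigwedge\nolimits^{p+1}S^d\longrightarrow\bigwedge\nolimits^{p}S^d\otimes S^d\longrightarrow\bigwedge\nolimits^{p-1}S^d\otimes S^{2d}.\tag{$*$}
\end{equation}
Its value on $V$ is the space of linear $p$-th syzygies of the $d$-th Veronese embedding of $\mathbb P(V)$; see \cite{EL} for background. It is a direct sum of Schur functors, which one can count with or without repetitions.

\begin{mainthm}[Fulger--Zhou]
Let $p\geq1$ be fixed and let $d\to\infty$.
\begin{enumerate}[i)]
\item The number of distinct Schur functors in $\BK_{p,1}(d)$ is $\Theta(d^p)$.
\item Their number with multiplicities is $\Theta\big(d^{\binom{p+1}2}\big)$. It is asymptotic to $\frac p{(p+1)!}$ times the corresponding number for $\bigotimes^{p+1}S^d$.
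\end{enumerate}
\end{mainthm}

Our proof gives slightly more at no extra cost. Theorem \ref{main} finds the leading coefficient in i), and Remark \ref{explicit} lists explicitly almost all of the Schur functors that occur. Both points are left open in \cite{FZ}.

\vskip.4cm
The original proof of ii) applies Howe's theorem on asymptotics of invariants of finite groups \cite{Ho} to an algebra of highest weight vectors, whose finite generation is taken from \cite{Gr}. Part i) is then deduced by a second argument, which bounds the fibers of a moment map. Lim \cite{L} has since reproved the plethysm asymptotics behind ii). That proof first derives an exact character formula by counting square roots of permutations, and then uses Ehrhart theory and the dimensions of a polytope for each cycle type. It does not address i). Asymptotics of individual plethysm coefficients were obtained by Kahle and Micha\l ek \cite{KM} through lattice point counting, and by Kuppel \cite{Ku} through Howe's theorem.

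We use none of these results. From representation theory we need only highest weights, Pieri's rule and Schur--Weyl duality. Put $n=p+1\geq3$. We write down $n!$ highest weight vectors $f_k$, all of the same degree and weight, such that the matrix $(\sigma f_k)_{\sigma\in\Sigma_n,\,k}$ is a nonsingular Vandermonde matrix up to row factors. This matrix and its transpose trap each multiplicity of $\BK_{p,1}(d)$ between $\frac p{n!}$ times a multiplicity of $\bigotimes^nS^{d-n!}$ and $\frac p{n!}$ times a multiplicity of $\bigotimes^nS^{d+n!}$. Summing these inequalities gives ii), and counting the nonzero terms gives i).

Several ingredients are borrowed. The comparison of \eqref{koszul} with $\bigotimes^{p+1}S^d$, and the count for the latter by lattice points, come from \cite{FZ}. That a graded domain with a finite group action is close to a sum of regular representations is the idea of \cite{Ho}; see also \cite{Sy}. The matrix of conjugates of the powers of a primitive element is a classical tool of Galois theory. Multiplying highest weight vectors is a standard device in plethysm, used for example in \cite{BCI}. Our contribution is the choice of the $f_k$. Their common weight makes the comparison valid for one partition at a time, and a determinant factor makes the last term of \eqref{koszul} irrelevant.

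\vskip.4cm
Section 1 fixes notation. Section 2 treats $\bigotimes^nS^d$ and then proves the inequalities for all the plethysms $\BS_\mu S^d$. Section 3 applies them to syzygies.

\section{Notation and standard facts}

The facts below can be found in \cite[Lectures 6 and 15]{FH}.

\paragraph{1.} For a finite direct sum $\mathcal F$ of Schur functors, $(\mathcal F,\lambda)$ is the multiplicity of $\BS_\lambda$ in $\mathcal F$. It is zero if $\lambda$ is an integer vector that is not a partition. As in \cite{FZ}, we put
\[
N(\mathcal F)=\sum_\lambda(\mathcal F,\lambda),\qquad c(\mathcal F)=\#\{\lambda:(\mathcal F,\lambda)\neq0\}.
\]
Throughout, $p\geq1$ is fixed, and
\[
n=p+1,\qquad m=n!,\qquad T_d=\bigotimes\nolimits^nS^d.
\]
Partitions with at most $n$ parts are viewed as vectors in $\Z^n$.

\paragraph{2.} Pieri's rule states that, for $\lambda\vdash a$, the functor $\BS_\lambda\otimes S^d$ is the sum of the $\BS_{\lambda'}$ with $\lambda'\vdash a+d$ and $\lambda'_1\geq\lambda_1\geq\lambda'_2\geq\lambda_2\geq\cdots$, each taken once. In particular, only partitions with at most $r$ parts occur in a tensor product of $r$ symmetric powers.

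\paragraph{3.} We identify $(\Sym^\bullet\C^n)^{\otimes n}$ with the polynomial ring $R=\C[x_{ij}]_{1\leq i,j\leq n}$, where $x_{ij}$ is the $i$-th basis vector in the $j$-th factor. Then $T_d(\C^n)$ consists of the polynomials that are homogeneous of degree $d$ in each column of $(x_{ij})$. The group $GL_n$ acts by row operations, and the symmetric group $\Sigma_n$ permutes the columns. These are commuting actions by ring automorphisms.

For $\lambda\in\Z^n$, let $H_d(\lambda)\subset T_d(\C^n)$ be the space of highest weight vectors of weight $\lambda$. These are the vectors of weight $\lambda$ fixed by the group $U$ of upper unitriangular matrices. Then $H_d(\lambda)$ is a $\Sigma_n$-module of dimension $(T_d,\lambda)$, and
\[
H_d(\lambda)\cdot H_{d'}(\lambda')\subset H_{d+d'}(\lambda+\lambda').
\]

\paragraph{4.} Let $V_\mu$ be the irreducible $\Sigma_n$-module attached to $\mu\vdash n$. Schur--Weyl duality gives $T_d=\bigoplus_{\mu\vdash n}V_\mu\otimes\BS_\mu S^d$. Hence $V_\mu$ has multiplicity $(\BS_\mu S^d,\lambda)$ in $H_d(\lambda)$.

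\section{Asymptotic plethysms}

We first count the Schur functors in $T_d$, and then compare $\BS_\mu S^d$ with $T_{d-m}$ and $T_{d+m}$.

\subsection{Counting in $\bigotimes^nS^d$}

The following is the count from \cite{FZ}, which we reprove using Gelfand--Tsetlin patterns.

\begin{prop}\label{count}
Every partition of $nd$ with at most $n$ parts occurs in $T_d$. There is a constant $C_n>0$ such that, as $d\to\infty$,
\[
c(T_d)\sim\frac{n^p}{p!\,n!}\,d^p,\qquad N(T_d)\sim C_n\,d^{\binom n2}.
\]
\end{prop}

\begin{proof}
By Fact 2, $(T_d,\lambda)$ is the number of arrays $(a_{j,i})_{1\leq i\leq j\leq n}$ of nonnegative integers with $n$-th row $\lambda$ such that
\begin{equation}\label{gt}
a_{j+1,i}\geq a_{j,i}\geq a_{j+1,i+1},\qquad a_{j,1}+\dots+a_{j,j}=jd.
\end{equation}
Such an array can be built from any last row. Indeed, a weakly decreasing $j$-th row with sum $jd$ has $a_{j,j}\leq d\leq a_{j,1}$. The rows that interlace it attain every sum from $jd-a_{j,1}$ to $jd-a_{j,j}$, and so one of them has sum $(j-1)d$.

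Thus $c(T_d)$ is the number of partitions of $nd$ with at most $n$ parts. There are $\binom{nd+p}p$ vectors in $\Z_{\geq0}^n$ with sum $nd$, and only $O(d^{p-1})$ of them have two equal entries. Dividing by $n!$ gives the first estimate.

Now use the equations in \eqref{gt} to eliminate the entries $a_{j,1}$. The arrays, with arbitrary last row, become the integer points of $dP$ for a fixed bounded polytope $P\subset\mathbb R^{\binom n2}$. For $d=1$, the real array $a_{j,i}=1+(j+1-2i)/n$ is positive, has the required row sums, and satisfies the inequalities in \eqref{gt} strictly. So $P$ has an interior point, and the second estimate holds with $C_n=\vol(P)>0$.
\end{proof}

\subsection{$\BS_\mu S^d$ between two tensor powers}

Define
\[
\nu=(1^n)+(m-1)\cdot(p,1,0,\dots,0).
\]
This is a partition of $nm$ with exactly $n$ parts.

\begin{thm}\label{sandwich}
Let $n\geq3$ and $\mu\vdash n$. For all $d\geq m$ and $\lambda\in\Z^n$,
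\[
\frac{\dim V_\mu}{m}\,(T_{d-m},\lambda-\nu)\ \leq\ (\BS_\mu S^d,\lambda)\ \leq\ \frac{\dim V_\mu}{m}\,(T_{d+m},\lambda+\nu).
\]
\end{thm}

\begin{proof}
Lemma \ref{vandermonde} below provides $f_0,\dots,f_{m-1}\in H_m(\nu)$ such that the $m\times m$ matrix $F=(\sigma f_k)_{\sigma\in\Sigma_n,\,0\leq k<m}$ has nonzero determinant. Define linear maps
\[
\C[\Sigma_n]\otimes H_{d-m}(\lambda-\nu)\ \xrightarrow{\ \alpha\ }\ H_d(\lambda)^{\oplus m}\ \xrightarrow{\ \beta\ }\ \C[\Sigma_n]\otimes H_{d+m}(\lambda+\nu)
\]
by
\[
\alpha(\sigma\otimes h)=\big(\sigma(f_kh)\big)_k,\qquad
\beta\big((h_k)_k\big)=\sum_\sigma\sigma\otimes\sum_kf_k\cdot\sigma^{-1}(h_k).
\]
Let $\Sigma_n$ act on the two outer spaces by left multiplication on $\C[\Sigma_n]$ only, so that they are sums of regular representations. Then $\alpha$ and $\beta$ are equivariant.

If $\alpha(\sum_\sigma\sigma\otimes h_\sigma)=0$, then $\sum_\sigma\sigma(f_k)\,\sigma(h_\sigma)=0$ for every $k$. If $\beta((h_k)_k)=0$, then $\sum_k\sigma(f_k)\,h_k=0$ for every $\sigma$. These are linear systems over the domain $R$, with matrices $F^{t}$ and $F$. Since $\det F\neq0$, both maps are injective.

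By Facts 3 and 4, the multiplicities of $V_\mu$ in the three spaces are
\[
\dim V_\mu\cdot(T_{d-m},\lambda-\nu),\qquad m\cdot(\BS_\mu S^d,\lambda),\qquad\dim V_\mu\cdot(T_{d+m},\lambda+\nu).
\]
The inequalities follow.
\end{proof}

\begin{lem}\label{vandermonde}
If $n\geq3$, there are $f_0,\dots,f_{m-1}\in H_m(\nu)$ with $\det(\sigma f_k)_{\sigma,k}\neq0$.
\end{lem}

\begin{proof}
Put $z_j=x_{2j}/x_{1j}$ and $\ell=\sum_{j=1}^pj\,(z_j-z_n)$, and define
\[
u=x_{11}\cdots x_{1n}\cdot\ell,\qquad v=x_{11}\cdots x_{1n}\cdot(z_1-z_2),\qquad\Delta=\det(x_{ij}).
\]
An element of $U$ fixes every $x_{1j}$ and adds the same constant to every $z_j$. Hence $u$ and $v$ lie in $H_1((p,1,0,\dots,0))$. Also $\Delta\in H_1((1^n))$. Therefore
\[
f_k=\Delta\,u^kv^{m-1-k}\in H_m(\nu)\qquad(0\leq k<m).
\]
We have $\sigma f_k=\sigma(f_0)\cdot\sigma(u/v)^k$, with $f_0\neq0$. By Vandermonde's formula, it suffices to show that the $m$ rational functions $\sigma(u/v)$ are distinct.

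Suppose then that $\sigma$ fixes $u/v=\ell/(z_1-z_2)$. The $z_j$ are algebraically independent and are permuted by $\sigma$. As $n\geq3$, the linear forms $\ell$ and $z_1-z_2$ are not proportional. Unique factorization gives $\sigma\ell=a\ell$ for a rational number $a$, and $a=\pm1$ because $\sigma$ has finite order. The coefficients of $\ell$ are $1,2,\dots,p,-\binom n2$. They include $1$ but not $-1$, so $a=1$. They are distinct, so $\sigma$ is the identity.
\end{proof}

\section{Asymptotic syzygies}

We now prove the theorem of the introduction, in the following more precise form.

\begin{thm}\label{main}
Let $p\geq1$ be fixed and let $d\to\infty$. Then:
\begin{enumerate}[i)]
\item $c(\BK_{p,1}(d))\sim\dfrac{(p+1)^p}{p!\,(p+1)!}\,d^p$ if $p\geq2$, and $c(\BK_{1,1}(d))=\lfloor d/2\rfloor$.
\item $N(\BK_{p,1}(d))\sim\dfrac p{(p+1)!}\,N\big(\bigotimes^{p+1}S^d\big)\sim\dfrac{p\,C_{p+1}}{(p+1)!}\,d^{\binom{p+1}2}$.
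\end{enumerate}
\end{thm}

\begin{proof}
The first map in \eqref{koszul} is injective, because its composite with the wedge product is $\pm(p+1)$ times the identity. By Pieri's rule its cokernel is $\BS_\mu S^d$, where $\mu=(2,1^{p-1})$ and $\dim V_\mu=p$. Thus
\[
\BK_{p,1}(d)=\ker\Big(\BS_\mu S^d\to\bigwedge\nolimits^{p-1}S^d\otimes S^{2d}\Big).
\]
By Fact 2, the partitions occurring in the source have at most $n$ parts, and those occurring in the target have at most $n-1$ parts. So
\begin{equation}\label{compare}
(\BK_{p,1}(d),\lambda)\leq(\BS_\mu S^d,\lambda),\quad\text{with equality if }\lambda_n>0.
\end{equation}

Let $p\geq2$ and $d\geq m$. If $(T_{d-m},\lambda-\nu)\neq0$, then $\lambda_n\geq\nu_n=1$. Hence Theorem \ref{sandwich} and \eqref{compare} give, for every $\lambda\in\Z^n$,
\begin{equation}\label{key}
\frac pm\,(T_{d-m},\lambda-\nu)\ \leq\ (\BK_{p,1}(d),\lambda)\ \leq\ \frac pm\,(T_{d+m},\lambda+\nu).
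\end{equation}
Counting the nonzero terms in \eqref{key}, and summing over $\lambda$, we get
\[
c(T_{d-m})\leq c(\BK_{p,1}(d))\leq c(T_{d+m}),\qquad
\frac pm\,N(T_{d-m})\leq N(\BK_{p,1}(d))\leq\frac pm\,N(T_{d+m}).
\]
Since $m=(p+1)!$ is fixed, both assertions follow from Proposition \ref{count}.

The case $p=1$ is classical. By Pieri's rule, the highest weight vectors of $T_d(\C^2)$ are, up to scalars, the $d+1$ polynomials $(x_{11}x_{12})^{d-j}\det(x_{ab})^j$ with $0\leq j\leq d$. Such a polynomial has weight $(2d-j,j)$, and it lies in $S^2S^d$ exactly when $j$ is even. The multiplication map $S^2S^d\to S^{2d}$ is onto, so its kernel $\BK_{1,1}(d)$ is the sum of the $\BS_{(2d-j,j)}$ with $j$ even and $0<j\leq d$. Therefore $c(\BK_{1,1}(d))=N(\BK_{1,1}(d))=\lfloor d/2\rfloor\sim\frac12N(T_d)$.
\end{proof}

\begin{rmk}\label{explicit}
Let $p\geq2$. By \eqref{key} and Proposition \ref{count}, a partition $\lambda\vdash(p+1)d$ with $p+1$ parts occurs in $\BK_{p,1}(d)$ whenever $\lambda-\nu$ is a partition. With $m=(p+1)!$, this condition reads
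\[
\lambda_1-\lambda_2\geq(p-1)(m-1),\qquad\lambda_2-\lambda_3\geq m-1.
\]
These partitions account for all but $O(d^{p-1})$ of the distinct Schur functors in $\bigotimes^{p+1}S^d$.
\end{rmk}

\end{document}
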